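\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{DENSITY ESTIMATES FOR NONLOCAL QUASIMINIMIZERS:\\ THE SHARP RANGE OF DEGENERACY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove density estimates for functions that minimize the energy
\[
\cE_s^p(u,A):=\frac{1-s}{2}\iint_{\R^{2n}\setminus(\R^n\setminus A)^2}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy+\int_AW(u)\,dx
\]
up to a factor $Q$ and an additive error $\epsilon$. Here $s\in(0,1)$, $p\in(1,+\infty)$, and the potential $W$ is almost increasing near its well, where it may be arbitrarily flat.

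The estimates hold for every $Q$ if and only if the lower order of vanishing of $W$ is at most the fractional Sobolev exponent. Whatever this order is, they hold for $Q\le Q_0$, where $Q_0>1$ does not depend on it. The only nontriviality assumption is that the energy in some ball exceeds $\epsilon$, and this threshold is exact. The constants are uniform as $s\to1$, and no continuity of $u$ is assumed.
\end{abstract}

\section{Introduction}

In a model of phase coexistence, a state parameter $u:\R^n\to[-1,1]$ is driven towards the pure phases $\pm1$ by a potential $W$, while an interaction term penalizes its oscillations. A density estimate says that a phase which is present in one ball fills a fixed fraction of all large concentric balls. Such estimates turn the convergence in measure of rescaled states into the uniform convergence of their interfaces.

For the energy $\int|\nabla u|^p+W(u)$, the first density estimate is due to Caffarelli and C\'ordoba~\cite{CC}, who treated minimizers with $p=2$. It was extended to all $p$ in~\cite{PV}, and to the quasiminimizers of Giaquinta and Giusti~\cite{GG} in~\cite{FV}. In these works $W$ vanishes to an order $m\le p$. Dipierro, Farina and Valdinoci~\cite{DFV} treated quasiminimizers for degenerate wells, that is $m>p$, provided that $pm/(m-p)>n$. Savin and Zhang~\cite{SZ} allowed every $m$, both for minimizers and for quasiminimizers that already have positive density in one large ball. Zhang~\cite{Z} considered minimizers with rough coefficients when $p<n/(n-1)$.

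For the nonlocal energy
\begin{equation}\label{energy}
\cE_s^p(u,A):=\frac{1-s}{2}\iint_{\R^{2n}\setminus(\R^n\setminus A)^2}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dx\,dy+\int_AW(u)\,dx,
\end{equation}
minimizers were studied by Savin and Valdinoci~\cite{SV1,SV2} when $p=m=2$, and by Dipierro, Farina, Giacomin and Valdinoci~\cite{DFGV1} when $m\ge p$ and $sp<1$. The closest work to the present one is the sequel~\cite{DFGV2}. Its main result, Theorem~2.6 there, covers all $s$, $p$ and $m\ge p$, and allows a small additive error in the minimality. Quasiminimizers appear in~\cite[Theorem~2.8]{DFGV2}, but $Q-1$ must be small compared with the inverse of the total energy. The admissible range of $Q$ thus shrinks to $\{1\}$ as the energy grows with the domain. For quasiminimal sets of the fractional perimeter, see~\cite[Proposition~D.1]{DSVV}.

In this paper we determine when the quasiminimizers of~\eqref{energy} satisfy density estimates, with no assumption on their total energy. For the model potential $W(u)=(1-u^2)^m$ the answer is as follows.
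\begin{itemize}
\item If $m(n-sp)\le np$, the estimates hold for every $Q$.
\item If $m(n-sp)>np$, they fail for large $Q$. They still hold for $Q\le Q_0$, with $Q_0>1$ independent of $m$.
\end{itemize}
Nonlocal quasiminimizers differ from local ones in an essential way. Even for $W\equiv0$ they can have a strict global maximum (see Section~\ref{sec:example}), so the De Giorgi theory is not available for them. Moreover, the barrier arguments of~\cite{SV2,DFGV2} subtract the energies of $u$ and of a competitor, and the resulting cancellation is lost when $Q>1$. Our proof uses no barrier. It compares upper and lower bounds for the growth of the energy of a quasiminimizer with small density.

\section{Mathematical framework and main results}

Let $n\ge1$, $p\in(1,+\infty)$, $0<s_0\le s<1$, and let $\Omega\subset\R^n$ be open. The potential $W:[-1,1]\to[0,+\infty)$ is bounded and lower semicontinuous, and for some $\theta\in(-1,1)$
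\begin{equation}\label{W1}
W(-1)=0\qquad\text{and}\qquad W>0\ \text{ in }(-1,\theta].
\end{equation}
We also assume that $W$ is almost increasing near $-1$: for some $q\in(0,1+\theta]$ and $\Lambda\ge1$,
\begin{equation}\label{W2}
W(t)\le\Lambda W(t')\qquad\text{whenever }-1\le t\le t'\le-1+q.
\end{equation}
The potentials of~\cite{DFGV2} satisfy~\eqref{W2} with $\Lambda=1$, and so does $\exp(-1/(1-t^2))$. If $W$ is merely comparable to $(1+t)^m$ near $-1$, then~\eqref{W2} holds for some $\Lambda$. The lower order of vanishing of $W$ and the Sobolev exponent are
\[
m_W:=\liminf_{t\to0^+}\frac{\log W(-1+t)}{\log t}\in[0,+\infty],\qquad
p_s^*:=\begin{cases}\frac{np}{n-sp}&\text{if }sp<n,\\ +\infty&\text{if }sp\ge n.\end{cases}
\]

\begin{defn}\label{def}
Let $Q\ge1$ and $\epsilon\ge0$. A measurable $u:\R^n\to[-1,1]$ is a $(Q,\epsilon)$-minimizer in $\Omega$ if, for every open $A\Subset\Omega$, the energy $\cE_s^p(u,A)$ is finite and
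\begin{equation}\label{qmin}
\cE_s^p(u,A)\le Q\,\cE_s^p(v,A)+\epsilon
\end{equation}
for every measurable $v:\R^n\to[-1,1]$ that agrees with $u$ outside $A$.
\end{defn}

This includes $\epsilon$-minimizers ($Q=1$) and $Q$-minimizers ($\epsilon=0$). The proofs of the density estimates use~\eqref{qmin} only for balls $A=B_t$ with $t\ge1$. A constant is called \emph{structural} if it depends only on $n,p,s_0,W,\theta,q,\Lambda$ and $Q$. In particular, it does not depend on $s\in[s_0,1)$.

\subsection{Nonlocal density estimates}

\begin{thm}[Density estimates for $(Q,\epsilon)$-minimizers]\label{main}
There exists $Q_0>1$, depending only on $n,p,s_0$ and $\Lambda$, with the following property. Assume that
\begin{equation}\label{alt}
\text{either}\qquad Q\le Q_0\qquad\text{or}\qquad m_W\le p^*_{s_0}.
\end{equation}
Let $r_0,e_0,\epsilon_0>0$ and $\epsilon\in[0,\epsilon_0]$, and let $u$ be a $(Q,\epsilon)$-minimizer in $\Omega$ such that
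\begin{equation}\label{nontriv}
\cE_s^p(u,B_{r_0})\ge\epsilon+e_0.
\end{equation}
Then
\begin{equation}\label{density}
|B_r\cap\{u>\theta\}|\ge\tilde c\,r^n\qquad\text{for all }r\ge R^*\text{ such that }B_r\subset\Omega.
\end{equation}
The positive constants $\tilde c$ and $R^*$ depend only on $r_0,e_0,\epsilon_0$ and the structural data. If $n\ge2$, then $\tilde c$ is structural.
\end{thm}

One cannot take $e_0=0$. Indeed, any Lipschitz $u:\R^n\to[-1,1]$ that equals $-1$ outside $B_{r_0}$ is a $(1,\epsilon)$-minimizer in $\R^n$ with $\epsilon=\cE_s^p(u,B_{r_0})$.

To state the result under the usual volume hypothesis, set
\[
\sigma(R):=\frac1R\int_0^R\frac{dt}{(1+t)^{sp}},\qquad\sigma(0):=1,\qquad\Phi(t):=t\,\sigma(t^{1/n}).
\]
For large $t$, the function $\Phi(t)$ behaves like $t^{\frac{n-sp}n}$, $t^{\frac{n-1}n}\log t$ or $t^{\frac{n-1}n}$, according to whether $sp<1$, $sp=1$ or $sp>1$.

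\begin{cor}\label{cor}
Assume~\eqref{alt} and let $\theta_1\in(-1,\theta]$. There is $c>0$, depending only on $\theta_1$ and the structural data, such that~\eqref{density} holds for every $(Q,\epsilon)$-minimizer with
\[
|B_{r_0}\cap\{u>\theta_1\}|\ge c_0>0\qquad\text{and}\qquad\epsilon\le c\,\Phi(c_0).
\]
Here $\tilde c$ and $R^*$ depend only on $r_0,c_0,\theta_1$ and the structural data, and $\tilde c$ is structural if $n\ge2$.
\end{cor}

For $Q=1$ this gives the estimate of~\cite[Theorem~2.6]{DFGV2}, without the integral term on its left-hand side. It also gives the stability as $s\to1$ of~\cite[Theorem~2.10]{DFGV2}, without the assumption that $u$ is H\"older continuous. When $m_W\le p_{s_0}^*$, the corollary applies to energies with measurable kernels and $x$-dependent potentials comparable to those in~\eqref{energy}, since their quasiminimizers are quasiminimizers of $\cE_s^p$.

The inequality $m_W>p_s^*$ means that $sp<n$ and $W(-1+t)\le Ct^m$ for some $m>p_s^*$. In this case the estimates fail.

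\begin{thm}[Failure above the Sobolev exponent]\label{example}
Let $sp<n$ and $m>p_s^*$, and set
\begin{equation}\label{kappa}
a:=\frac{sp}{m-p},\qquad\kappa:=n-\frac{spm}{m-p}>0.
\end{equation}
If $W(-1+t)\le Ct^m$ for $t\in[0,2]$, then $u(x):=-1+2(1+|x|^2)^{-a/2}$ is a $(Q,0)$-minimizer in $\R^n$ for some $Q$. It satisfies $u(0)=1$, and $\{u>t\}$ is bounded for every $t>-1$. Moreover, $\cE_s^p(u,B_R)$ is comparable to $R^\kappa$ for $R\ge1$.
\end{thm}

Taking $s_0=s$, we conclude that \emph{the density estimates hold for every $Q$ if and only if $m_W\le p_s^*$}. For wells of order $m>p_s^*$, the growth $R^\kappa$ of this example is exactly the threshold above which they are restored.

\begin{thm}[The supercritical threshold]\label{super}
Let $sp<n$ and $m>p_s^*$, let $\kappa$ be as in~\eqref{kappa}, and suppose that $W(-1+t)\ge\lambda_0t^m$ in $[0,q]$, with $\lambda_0>0$. For every $Q\ge1$ there are $C_*,\tilde c>0$, depending only on $s,m,\lambda_0$ and the structural data, such that~\eqref{density} holds for every $(Q,\epsilon)$-minimizer with
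\[
\cE_s^p(u,B_{r_0})\ge C_*(\epsilon+r_0^\kappa)\qquad\text{for some }r_0\ge1.
\]
The radius $R^*$ depends also on $r_0$ and $\epsilon$.
\end{thm}

\subsection{Local density estimates}

Let $K_{n,p}:=\int_{\partial B_1}|\omega_1|^p\,d\mathcal H^{n-1}$ and
\[
\cE_1^p(u,A):=\frac{K_{n,p}}{2p}\int_A|\nabla u|^p\,dx+\int_AW(u)\,dx.
\]
Its $(Q,\epsilon)$-minimizers are defined as above, with $u,v\in W^{1,p}_{\rm loc}(\Omega;[-1,1])$.

\begin{thm}\label{local}
There exists $Q_0>1$, depending only on $n,p$ and $\Lambda$, such that for $Q\le Q_0$ the statement of Theorem~\ref{main} holds with $\cE_1^p$ in place of $\cE_s^p$.
\end{thm}

Unlike the results on quasiminimizers in~\cite{DFV,SZ}, this needs neither a bound on the degeneracy nor an initial ball of large radius. It does require $Q$ to be close to $1$. We do not determine the best value of $Q_0$ in Theorems~\ref{main} and~\ref{local}, and we do not treat potentials that violate~\eqref{W2}. The radius $R^*$ comes from an argument by contradiction and is not explicit.

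\medskip
Section~\ref{sec:main} contains the proofs of Theorems~\ref{main} and~\ref{super} and of Corollary~\ref{cor}. Theorems~\ref{example} and~\ref{local} are proved in Sections~\ref{sec:example} and~\ref{sec:local}. The two appendices contain functional inequalities and regularity estimates with constants uniform in $s$.

\section{Proof of Theorems~\ref{main} \&~\ref{super} and Corollary~\ref{cor}}\label{sec:main}

For the rest of the paper we move the well to $0$, writing $u$ for $1+u$ and $W(t)$ for $W(t-1)$. Thus states take values in $[0,2]$ and~\eqref{W2} holds in $[0,q]$. We write $\cE$ for $\cE_s^p$ and $\cK$ for the first term in~\eqref{energy}. Unless otherwise stated, $c$ and $C$ are positive structural constants. Set
\[
Df(x,y):=f(x)-f(y),\qquad d\mu:=\frac{(1-s)\,dx\,dy}{|x-y|^{n+sp}},\qquad[f]_U^p:=\iint_{U\times U}|Df|^p\,d\mu,
\]
\[
g_f(x):=(1-s)\int_{\R^n}\frac{|Df(x,y)|^p}{|x-y|^{n+sp}}\,dy,\qquad E_f(U):=\int_U\big(g_f+W(f)\big)\,dx.
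\]
Then $\cE(f,U)\le E_f(U)\le2\cE(f,U)$. For a $(Q,\epsilon)$-minimizer $u$ in $\Omega$ we put
\[
E(R):=E_u(B_R),\qquad V(R):=|B_R\cap\{u>q\}|,\qquad M(R):=R^{sp}\int_{\R^n}\frac{u(y)^p\,dy}{\max\{R,|y|\}^{n+sp}}.
\]
Directly from the definitions,
\begin{gather}
M(R)\le C,\qquad4^{-n}M(R)\le M(4R)\le4^{sp}M(R),\qquad V(R)\le q^{-p}R^nM(R),\label{M1}\\
M(R)\le R^{-n}\int_{B_{4R}}u^p+4^{-sp}M(4R).\label{M2}
\end{gather}
The function $\sigma$ is decreasing, while $R\sigma(R)$ and $\Phi$ are increasing. With $b:=\min\{s_0p,1/2\}$,
\begin{equation}\label{sigma}
\sigma(R)\ge c\max\{R^{-1},R^{-sp}\}\quad(R\ge1),\qquad\sigma(R)\le3\Big(\frac{1+\rho}R\Big)^b\sigma(\rho)\quad(0\le\rho\le R).
\end{equation}
For the second inequality, use $(1+t)^{-sp}\le\sigma(\rho)((1+\rho)/t)^b$ for $t\ge\rho$.

The \emph{cutoff between $B_r$ and $B_{r+d}$} is $\zeta(x):=\min\{(r+d-|x|)_+/d,\,1\}$. It satisfies
\begin{equation}\label{cut}
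g_\zeta(y)\le C\big(d+\big||y|-r\big|\big)^{-sp}\ \text{ for all }y,\qquad g_\zeta(y)\le\frac{C(1-s)(r+d)^n}{|y|^{n+sp}}\ \text{ for }|y|\ge2(r+d).
\end{equation}
Since $D((1-\zeta)f)=(1-\zeta(x))Df-f(y)D\zeta$, for every ball $B\supset B_{r+d}$ we have
\begin{equation}\label{prod}
\int_Bg_{(1-\zeta)f}\le2^p\int_{B\setminus B_r}g_f+2^p\int_{\R^n}|f|^pg_\zeta.
\end{equation}

The plan is as follows. If the density is small in one large ball, then $M$ is small in a long range of smaller balls, and there $E(R)=o(R^{n-sp})$ up to a multiple of $\epsilon$. On the other hand,~\eqref{nontriv} forces $E$ to grow like a positive power of $R$. These two facts are compatible only if $m_W>p_s^*$. A separate decay estimate shows that they are never compatible if $Q$ is close to $1$.

\subsection{Preliminary estimates}

\begin{lem}\label{upper}
If $R\ge1$ and $B_{R+2}\subset\Omega$, then $E(R)\le C(R^n\sigma(R)+\epsilon)$.
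\end{lem}

\begin{proof}
We use Widman's hole-filling method~\cite{Wi}. Let $R\le r<r+d\le R+1$ and let $\zeta$ be the cutoff between $B_r$ and $B_{r+d}$. By~\eqref{cut},
$\int_{\R^n}g_\zeta\le2\int_{B_{R+1}}g_\zeta\le Cd^{-p}R^n\sigma(R)$.
The potential energy of $(1-\zeta)u$ in $B_{r+d}$ is at most $CR^{n-1}\le CR^n\sigma(R)$. Hence~\eqref{qmin} and~\eqref{prod} give
\[
E(r)\le C\big(E(r+d)-E(r)\big)+Cd^{-p}R^n\sigma(R)+2\epsilon.
\]
Adding $CE(r)$ to both sides, we get $E(r)\le\frac C{C+1}E(r+d)+d^{-p}R^n\sigma(R)+2\epsilon$. The standard iteration lemma~\cite[Lemma~6.1]{G} on $[R,R+1]$ concludes the proof.
\end{proof}

Since $W$ has a positive minimum in $[q,1+\theta]$, the lemma gives $|B_{r/2}\cap\{q<u\le1+\theta\}|\le C(r^{n-b}+\epsilon)$ when $r\ge4$ and $B_r\subset\Omega$. Therefore
\begin{equation}\label{reduction}
\text{to prove~\eqref{density}, it suffices to bound $V(r)/r^n$ from below for large $r$.}
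\end{equation}

We now consider radii $R$ such that, for a small $\eta>0$,
\begin{equation}\label{H}
R\ge1/\eta,\qquad B_{5R}\subset\Omega,\qquad V(4R)\le\eta R^n.
\end{equation}
For these radii,~\eqref{sigma} with $\rho=V(4R)^{1/n}$ and the isoperimetric inequality of Lemma~\ref{iso} give
\begin{equation}\label{smallV}
\sigma(R)V(4R)\le C\eta^{b/n}\,\Phi(V(4R))\le C\eta^{b/n}E(4R).
\end{equation}
This allows us to remove the phase $\{u>q\}$ at a cost that is small \emph{relative to the energy}. We measure the cost of a competitor $v$ by
\[
X(v):=\iint_{\R^{2n}}\big(|Dv|^p-|Du|^p\big)_+\,d\mu+\int_{\R^n}\big(W(v)-W(u)\big)_+\,dx,
\]
so that $E_v(U)\le E_u(U)+X(v)$ and $\cE(v,U)\le\cE(u,U)+X(v)$ for every $U$. Averaging over the radius of a competitor is also used in~\cite{SV2,SZ}, and a truncation across a well-chosen unit shell appears in~\cite{Z}.

\begin{lem}\label{trunc}
For every $\gamma\in(0,1)$ there is $\eta>0$ such that, if~\eqref{H} holds and $r\in[R,3R]$, there is a function $v$ with
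\[
0\le v\le u,\qquad v\le q\text{ in }B_r,\qquad v=u\text{ outside }B_{r+\gamma R},\qquad X(v)\le\gamma E(4R).
\]
\end{lem}

\begin{proof}
Let $\lambda:=N\sigma(R)$, with $N$ to be chosen, and
\[
\ell:=\max\{t\in[0,q]:W(t)\le\lambda\},\qquad S:=B_{4R}\cap\{u>\ell\}.
\]
Since $W>\lambda$ in $(\ell,q]$, we have $|S|\le E(4R)/\lambda+V(4R)$. We may assume that $\gamma R\ge2$. For $\tau\in[r,r+\gamma R/2]$ set
\[
\psi(x):=\ell+2\min\{(|x|-\tau)_+,1\},\qquad v:=\min\{u,\psi\}.
\]
The first three properties are clear.

Suppose that $v(x)\ge v(y)$. If $v(y)=u(y)$, then $0\le Dv\le Du$ at $(x,y)$. Otherwise $y\in S$ and $0\le Dv\le D\psi$. So the first term of $X(v)$ is at most $2\int_Sg_\psi$. In $B_\tau$ we have $W(v)\le W(u)$ where $u\le q$, and $W(v)\le\lambda$ elsewhere. Outside $B_\tau$, the functions $u$ and $v$ differ only in $S\cap B_{\tau+1}$. By~\eqref{cut} and the boundedness of $W$,
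\[
X(v)\le\lambda V(4R)+C\int_S\big(1+\big||y|-\tau\big|\big)^{-sp}\,dy.
\]
The average of the last integrand over $\tau$ is at most $4\sigma(R)/\gamma$. Hence, for some $\tau$,
\[
X(v)\le\frac C{\gamma N}E(4R)+\Big(N+\frac C\gamma\Big)\sigma(R)V(4R).
\]
Choose $N$ large, and then $\eta$ small according to~\eqref{smallV}.
\end{proof}

\begin{lem}\label{cacc}
For every $\gamma\in(0,1)$ there are $\eta,C_\gamma>0$ such that~\eqref{H} implies
\begin{equation}\label{C1}
\cE(u,B_R)\le\epsilon+\gamma E(4R)+C_\gamma R^{n-sp}M(R).
\end{equation}
If $sp<n$, it also implies, with $C$ independent of $\gamma$,
\begin{equation}\label{C2}
\cE(u,B_R)\le\epsilon+\gamma E(4R)+C\big(E(4R)-E(R)\big).
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta$ be the cutoff between $B_r$ and $B_{r+d}$. Suppose that $v\le q$ in $B_{r+d}$ and $k\in[0,q]$, and set $z:=k+(1-\zeta)(v-k)$. Then $W(z)\le\Lambda(W(k)+W(v))$ by~\eqref{W2}, and $z=k$ in $B_r$. By~\eqref{prod}, for every ball $B\supset B_{r+d}$,
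\begin{equation}\label{glue}
E_z(B)\le C\Big(E_v(B\setminus B_r)+|B|\,W(k)+\int_{\R^n}|v-k|^pg_\zeta\Big).
\end{equation}

\emph{Proof of~\eqref{C1}.} Let $N$ be a large integer and $d:=R/(2N)$. Choose $r\in[R,2R-2d]$ with $E(r+2d)-E(r)\le E(4R)/N$. Lemma~\ref{trunc} gives $v\le u$ with $v\le q$ in $B_{r+d}$, $v=u$ outside $B:=B_{r+2d}$ and $X(v)\le E(4R)/N$. Take $k=0$. By~\eqref{cut}, $\int v^pg_\zeta\le C_NR^{n-sp}M(R)$. Therefore
\[
\cE(u,B_R)\le\epsilon+QE_z(B)\le\epsilon+\frac CNE(4R)+C_NR^{n-sp}M(R),
\]
and we choose $N\ge C/\gamma$.

\emph{Proof of~\eqref{C2}.} Given $\gamma'\in(0,1)$, Lemma~\ref{trunc} gives $v$ with $v\le q$ in $B_{3R}$, $v=u$ outside $B:=B_{4R}$ and $X(v)\le\gamma'E(4R)$. Let
\[
U:=B_{3R}\setminus B_{2R},\qquad U':=B_{4R}\setminus B_R,\qquad r:=7R/3,\qquad d:=R/3,
\]
and let $k$ be a median of $v$ in $U$. Since $k\le v\le q$ on half of $U$, we have $|B|W(k)\le C\int_UW(v)$. Also,
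\begin{equation}\label{annulus}
\int_U|v-k|^p\le\frac2{|U|}\iint_{U\times U}|Dv|^p\,dx\,dy\le CR^{sp}[v]_{U'}^p.
\end{equation}
If $n=1$, the last inequality is immediate because $1-s>1-1/p$. If $n\ge2$, it follows from Lemma~\ref{poinc}, by covering $U$ with a connected chain of boundedly many overlapping balls contained in $U'$.

In $U$ we have $g_\zeta\le CR^{-sp}$. Outside $U$ we have $g_\zeta(y)\le C(1-s)R^n(R+|y|)^{-n-sp}$. For $y\notin U$, average the inequality $|v(y)-k|^p\le2^p|Dv(x,y)|^p+2^p|v(x)-k|^p$ over $x\in U$, noting that $|x-y|\le3(R+|y|)$. With~\eqref{annulus}, this gives
\[
\int_{\R^n}|v-k|^pg_\zeta\le C\int_Ug_v+CR^{-sp}\int_U|v-k|^p\le C\int_{U'}g_v.
\]
So~\eqref{glue} yields $E_z(B)\le CE_v(U')\le CE_u(U')+C\gamma'E(4R)$. Now use~\eqref{qmin} and take $\gamma'$ small.
\end{proof}

In particular, if~\eqref{H} holds with a small structural $\eta$, then
\begin{equation}\label{C3}
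E(R)\le2\epsilon+4^{-n-1}E(4R)+CR^{n-sp}M(R).
\end{equation}
The next lemma bounds $W$ at each level through which $M^{1/p}$ passes.

\begin{lem}\label{level}
There is a structural $c_*>0$ and, for each $K\ge1$, a constant $C_K$ with the following property. If $0<T\le1/C_K$ and
\[
M(R)\ge T^p,\qquad M(4R)\le2^{s_0p}T^p,\qquad E(4R)\le KR^{n-sp}T^p,
\]
then $W(c_*T)\le C_KR^{-sp}T^p$.
\end{lem}

\begin{proof}
By~\eqref{M2}, $\int_{B_{4R}}u^p\ge(1-2^{-s_0p})R^nT^p$. For small $c_*$, the function $w:=(u-c_*T)_+$ therefore satisfies $\int_{B_{4R}}w^p\ge cR^nT^p$. Let $S:=B_{4R}\cap\{w>0\}$. Either $|S|>|B_{4R}|/2$, or Lemma~\ref{poinc} gives $cR^nT^p\le C|S|^{sp/n}KR^{n-sp}T^p$. In both cases $|S|\ge c_KR^n$ for some $c_K>0$. By~\eqref{M1}, $V(4R)\le CR^nT^p\le|S|/2$ if $T$ is small. Hence $c_*T<u\le q$ on a subset of $B_{4R}$ of measure at least $c_KR^n/2$, and~\eqref{W2} gives $c_KR^nW(c_*T)\le2\Lambda E(4R)$.
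\end{proof}

\subsection{Propagation of small density}

The following result holds for every $Q$, with no condition on $m_W$. It is a nonlocal counterpart of~\cite[Theorem~1.1]{SZ}.

\begin{prop}\label{propagation}
There is a structural $c_1>0$ such that for every $\delta>0$ there is $L\ge1$, depending only on $\delta$ and the structural data, with the following property. If $B_r\subset\Omega$ and $V(r)\le c_1r^n$, then
\[
M(R)\le\delta\qquad\text{whenever}\quad L\le R\le r/L\quad\text{and}\quad R^n\sigma(R)\ge L\epsilon.
\]
\end{prop}

\begin{proof}
Fix such an $R$, with $L$ to be chosen, and set $f(t):=E(t)/(t^n\sigma(t))$. By Lemma~\ref{upper}, $f\le C$ in $[R,r/2]$. Suppose that $t\in[R,r/8]$ satisfies~\eqref{H}. From~\eqref{C3},~\eqref{M1} and~\eqref{sigma},
\[
f(t)\le\tfrac14f(4t)+C_1M(4t)+2/L.
\]
For $h\in(0,q]$, split the integral in~\eqref{M2} over $\{u\le h\}$, $\{h<u\le q\}$ and $\{u>q\}$. Using~\eqref{W2} and $E(4t)\le Ct^{n-b}$ on the second set, and~\eqref{smallV} on the third, we get
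\[
M(t)\le4^{-s_0p}M(4t)+Ch^p+\frac{CL^{-b}}{W(h)}+C_2\eta^{b/n}f(4t).
\]
Let $\vartheta:=(1+4^{-s_0p})/2$, $\tau:=(\vartheta-4^{-s_0p})/C_1$ and $Y:=M+\tau f$. Fix a small structural $\eta$ with $C_2\eta^{b/n}\le\tau/4$. Given $\delta'>0$, choose $h$ small and then $L\ge1/\eta$ large. We obtain
\begin{equation}\label{rec}
Y(t)\le\vartheta Y(4t)+(1-\vartheta)\delta'\qquad\text{if }t\in[R,r/8]\text{ and }V(4t)\le\eta t^n.
\end{equation}

Let $J$ be the integer with $4^JR\in(r/8,r/2]$, and let $t_i:=4^{J-i}R$. We have $Y(t_0)\le C_3$, and we claim that
\begin{equation}\label{ind}
Y(t_i)\le C_3\vartheta^i+\delta'\qquad\text{for }0\le i\le J.
\end{equation}
By~\eqref{rec}, the step from $i$ to $i+1$ only requires $V(t_i)\le4^{-n}\eta t_i^n$. Fix a structural integer $I$ with $C_3\vartheta^I\le4^{-n}q^p\eta/2$, and assume that $\delta'\le4^{-n}q^p\eta/2$. For $i\ge I$, the requirement follows from the induction hypothesis and~\eqref{M1}. For $i<I$, it follows from $V(t_i)\le c_1r^n\le c_1(8\cdot4^I)^nt_i^n$ if $c_1$ is small and structural. This proves~\eqref{ind}. Finally, take $\delta'\le\delta/2$, and $L$ so large that $C_3\vartheta^J\le\delta/2$.
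\end{proof}

\subsection{Energy decay for almost minimizers}

The next result is the source of the constant $Q_0$. In this subsection, constants depend on $W$ only through $\Lambda$, and do not depend on $q$, $\theta$ or $Q$.

\begin{prop}\label{decay}
Let $sp<n$ and $\xi\in(0,1)$. There are $\rho\in\{4^{-1},4^{-2},\dots\}$ and $\nu\in(0,1)$, depending only on $n,p,s_0,\Lambda$ and $\xi$, with the following property. Let $R,H>0$, and let $v:\R^n\to[0,2]$ satisfy $v\le q$ in $B_R$ and
\[
E_v(B_t)\le Ht^{n-sp}\quad\text{for }t\in[\rho R,R],\qquad\cE(v,B_R)\le\cE(v',B_R)+\nu HR^{n-sp}
\]
for all $v':\R^n\to[0,2]$ that agree with $v$ outside $B_R$. Then $E_v(B_{\rho R})\le\xi H(\rho R)^{n-sp}$.
\end{prop}

\begin{proof}
Replacing $v$ by $H^{-1/p}v(R\,\cdot)$ and $W$ by $H^{-1}R^{sp}W(H^{1/p}\,\cdot)$, we may assume that $R=H=1$. This changes $q$ and the range $[0,2]$, but not $\Lambda$.

\emph{Step 1: a De Giorgi iteration on the values of $W$.} For integers $j\ge2$ with $2^{-j}\le|B_{1/2}|/2$, set
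\[
k_j:=\max\{t\in[0,q]:W(t)\le2^j\},\qquad w_j:=(v-k_j)_+,\qquad r_j:=\frac12+\frac1j,
\]
\[
S_j:=B_{r_j}\cap\{w_j>0\},\qquad y_j:=[w_j]^p_{B_{r_j}}+\int_{S_j}W(v)\le1.
\]
We have $W(v)>2^j$ in $S_j$. Hence, by Lemma~\ref{poinc},
\begin{equation}\label{wj}
|S_j|\le2^{-j}y_j\qquad\text{and}\qquad\int_{B_{r_j}}w_j^p\le C2^{-js_0p/n}y_j.
\end{equation}
For $x\in B_{1/2}\setminus S_j$ and every $y$ we have $w_j(y)\le|Dv(x,y)|$. Averaging over these $x$ gives
\begin{equation}\label{tail}
(1-s)\int_{\R^n}\frac{w_j(y)^p}{(1+|y|)^{n+sp}}\,dy\le C.
\end{equation}

Let $d:=(r_j-r_{j+1})/(2j)\ge j^{-3}/4$. Among the $j$ consecutive shells of width $d$ starting at radius $r_{j+1}$, there is one, $U=B_{t+d}\setminus B_t$, with $\int_{U\cap S_j}W(v)\le y_j/j$. Let $\phi$ be the cutoff between $B_t$ and $B_{t+d}$, and let $v':=v-\phi^pw_j$. In $B_t\cap S_j$ we have $W(v')=W(k_j)\le W(v)$, and in $S_{j+1}$ even $W(v')\le W(v)/2$. In $U\cap S_j$ we have $W(v')\le\Lambda W(v)$. Elsewhere $v'=v$. We combine these facts with the almost minimality of $v$, Lemma~\ref{levelcacc},~\eqref{wj} and~\eqref{tail}. Since $|Dw_{j+1}|\le|Dw_j|$, the result is
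\[
\frac12y_{j+1}\le\nu+\Big(\frac\Lambda j+Cj^{3(n+p)}\big(2^{-js_0p/n}+2^{-j}\big)\Big)y_j.
\]
The coefficient of $y_j$ tends to $0$ as $j\to\infty$. So, for every $N\ge1$,
\begin{equation}\label{fast}
y_j\le C_N2^{-Nj}+4\nu.
\end{equation}

\emph{Step 2: comparison with a minimizer of $\cK$.} Let $r$ be small. Choose $j$ with $2^j\le r^{-s_0p/2}<2^{j+1}$, and set $\nu:=r^{n+p}$. By~\eqref{fast} with $N=2(n+p)/(s_0p)$, we have $y_j\le Cr^{n+p}$. Write $w:=w_j$ and $z:=v-w=\min\{v,k_j\}$, and let $\zeta$ be the cutoff between $B_r$ and $B_{2r}$. Splitting the integrals at $|y|=1/2$ and using~\eqref{cut},~\eqref{wj} and~\eqref{tail}, we find
\begin{equation}\label{wsmall}
\int_{B_{2r}}g_w+\int_{\R^n}w^pg_\zeta\le Cr^{-sp}y_j+Cr^n\le Cr^n.
\end{equation}
Consider the seminorm $\|f\|:=\cK(f,B_{2r})^{1/p}$. By~\eqref{prod} and~\eqref{wsmall}, $\|(1-\zeta)w\|^p\le Cr^n$.

Let $h$ minimize $\cK(\cdot,B_r)$ among the functions equal to $z$ outside $B_r$. It exists by the direct method, and $0\le h\le k_j$ by truncation. We will have $\rho\le r$, so
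\[
\|h\|^p\le\|z\|^p\le\|v\|^p\le Cr^{n-sp}.
\]
The competitor $v':=h+(1-\zeta)w$ equals $v$ outside $B_{2r}$. By the triangle inequality, $\|v'\|^p\le\|h\|^p+Cr^{n-sp+s}$. In $B_r$ we have $W(v')\le\Lambda2^j$. In $B_{2r}\setminus B_r$ the function $v'$ differs from $v$ only in $S_j$, where $W(v')\le\Lambda W(v)$. Almost minimality thus gives
\[
\|z\|^p-\|h\|^p+\int_{B_r}W(v)\le Cr^{n-sp+s}+C2^jr^n+\Lambda y_j+\nu=o(1)\,r^{n-sp}.
\]
Here $o(1)\to0$ as $r\to0$, at a rate depending only on $n,p,s_0,\Lambda$. Since $\|(z+h)/2\|\ge\|h\|$, the uniform convexity of $L^p$ yields $\|z-h\|^p=o(1)r^{n-sp}$.

Finally, $v=h+(z-h)+w$. By~\eqref{wsmall} and Lemma~\ref{harm}, for $\tau\in(0,1)$,
\[
E_v(B_{\tau r})\le\big(C\tau^{n-sp+\alpha}+o(1)\big)r^{n-sp}.
\]
Choose $\tau$ with $C\tau^\alpha\le\xi/2$, and then $r$ with $o(1)\le\xi\tau^n/2$, both powers of $1/4$. The claim holds with $\rho:=\tau r$.
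\end{proof}

\subsection{Proof of Theorem~\ref{main}}

The constant $Q_0$ is fixed in Step~4. Suppose that the theorem fails. By~\eqref{reduction}, there are $s_j\in[s_0,1)$, $\epsilon_j\le\epsilon_0$, $r_j\to\infty$ and $(Q,\epsilon_j)$-minimizers $u_j$ of $\cE^p_{s_j}$ in $B_{r_j}$ that satisfy~\eqref{nontriv} and
\[
V_j(r_j)\le c_1r_j^n,\qquad\text{with moreover }\ V_j(r_j)/r_j\to0\ \text{ if }n=1.
\]
The index $j$ marks the quantities associated with $u_j$. Let $\cD:=\{1,4,4^2,\dots\}$. By Lemma~\ref{upper} and~\eqref{M1}, we may assume that
\[
s_j\to s\in[s_0,1],\qquad\epsilon_j\to\epsilon,\qquad E_j(R)\to\bar E(R),\qquad M_j(R)\to\bar M(R)\qquad\text{for all }R\in\cD.
\]

If $n=1<sp$, apply~\eqref{C1} with $R=r_j/5$. This is allowed for every $\gamma$ when $j$ is large. By Lemma~\ref{upper}, $E_j(4R)$ is bounded by some $C'$ independent of $j$. We get $e_0\le C'\gamma$ in the limit, which is false for small $\gamma$. So we may assume that $n\ge2$ or $sp\le1$, and then $R^n\sigma(R)\to\infty$ as $R\to\infty$. From now on $R\in\cD$.

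\medskip\noindent\emph{Step 1: an upper bound for the energy.} By Proposition~\ref{propagation},
\begin{equation}\label{Mbar}
\bar M(R)\le\delta\qquad\text{if }R\ge L(\delta)\text{ and }R^n\sigma(R)>L(\delta)\epsilon.
\end{equation}
In particular $\bar M(R)\to0$. By~\eqref{M1}, for every $\eta$ and every large $R$, condition~\eqref{H} holds for $u_j$ when $j$ is large. Hence~\eqref{C1},~\eqref{C2} and~\eqref{C3} can be passed to the limit. We iterate~\eqref{C3} at the radii $4^iR$. Since $\bar E(4^iR)=O(4^{in})$ and $(4^iR)^{n-sp}\bar M(4^iR)\le4^{in}R^{n-sp}\bar M(R)$, we obtain
\begin{equation}\label{Ebar}
\bar E(R)\le C\epsilon+CR^{n-sp}\bar M(R)\qquad\text{if }R\ge L_0\text{ and }R^n\sigma(R)>L_0\epsilon,
\end{equation}
with $L_0$ structural.

If $sp\ge n$, then $\bar E$ is bounded. By~\eqref{nontriv} and~\eqref{C1}, $e_0\le\gamma\sup\bar E+C_\gamma\bar M(R)$ for every $\gamma$ and all large $R$, which is impossible. Thus $sp<n$.

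\medskip\noindent\emph{Step 2: a lower bound for the energy.} By~\eqref{nontriv} and~\eqref{C2}, for every $\gamma$ and all large $R$,
\[
e_0\le\gamma\bar E(4R)+C\big(\bar E(4R)-\bar E(R)\big).
\]
So the nondecreasing function $\bar E$ is unbounded. In particular $2\epsilon\le\bar E(4R)/4$ for large $R$, and~\eqref{C2} with $\gamma=1/8$ gives $(2C+1)\bar E(R)\le(2C+\frac12)\bar E(4R)$. Together with~\eqref{Ebar}, this shows that there are $c'>0$ and $\beta\in(0,n-sp)$ such that
\begin{equation}\label{two}
c'R^\beta\le\bar E(R)\le CR^{n-sp}\bar M(R)\qquad\text{for all large }R.
\end{equation}

\medskip\noindent\emph{Step 3: the case $m_W\le p^*_{s_0}$.} By~\eqref{two}, $\bar M(R)>0$ for large $R$. Given a small $T>0$, let $R$ be the largest element of $\cD$ with $\bar M(R)>T^p$. Then $R\to\infty$ as $T\to0$, and $\bar M(4R)\le T^p$. By~\eqref{two},
\[
c'R^\beta\le\bar E(4R)\le CR^{n-sp}T^p.
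\]
Thus $R^{-1}\le C'T^{p/(n-sp-\beta)}$, with $C'$ independent of $T$. Moreover, Lemma~\ref{level} applies to $u_j$ for large $j$, with a structural $K$. Therefore, for \emph{every} small $T$,
\[
W(c_*T)\le CR^{-sp}T^p\le C''\,T^{\,p+\frac{sp^2}{n-sp-\beta}}.
\]
The last exponent is larger than $\frac{np}{n-sp}\ge p^*_{s_0}$. Hence $m_W>p^*_{s_0}$, a contradiction.

\medskip\noindent\emph{Step 4: the case $Q\le Q_0$.} Let $\rho$ and $\nu$ be given by Proposition~\ref{decay} with $\xi:=4^{-n-2}$, and set
\[
\gamma:=\frac{\nu\rho^n}{96\cdot16^n},\qquad Q_0:=1+\gamma.
\]
By~\eqref{two}, $R^{sp-n}\bar E(R)$ is eventually positive and tends to $0$. So there are arbitrarily large $R$ such that
\[
F:=R^{sp-n}\bar E(R)\ge t^{sp-n}\bar E(t)\qquad\text{for all }t\in\cD,\ t\ge R.
\]
Fix such an $R$, large enough, and set $R':=R/\rho$. Then fix $j$ large and drop it from the notation, so that now $s=s_j$. We have
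\begin{equation}\label{pick}
E(R)\ge\tfrac12FR^{n-sp},\qquad E(t)\le2\cdot4^nFt^{n-sp}\ \text{ for all }t\in[R,4R'],\qquad\epsilon\le\gamma E(4R').
\end{equation}
Lemma~\ref{trunc} gives $v$ with $v\le q$ in $B_{R'}$, $v=u$ outside $B:=B_{2R'}$ and $X(v)\le\gamma E(4R')$. Set $\Delta:=3\gamma E(4R')$. By~\eqref{pick} and the choice of $\gamma$,
\[
\Delta\le\tfrac1{16}\nu FR^{n-sp}.
\]
Every competitor $v'$ for $u$ in $B$ satisfies
\begin{equation}\label{almost}
\cE(u,B)\le\cE(v',B)+2\gamma E(4R').
\end{equation}
Indeed, this is trivial if $\cE(v',B)>\cE(u,B)$, and follows from~\eqref{qmin} otherwise. Consequently $\cE(v,B)\le\cE(v',B)+\Delta$. If $v'=v$ outside $B_{R'}$, the same inequality holds with $B_{R'}$ in place of $B$.

Taking $v'=v$ in~\eqref{almost}, we also find
\[
\frac12\iint\big(|Du|^p-|Dv|^p\big)_+\,d\mu+\int\big(W(u)-W(v)\big)_+\,dx\le\cE(u,B)-\cE(v,B)+X(v)\le\Delta.
\]
Hence $|E_v(B_t)-E(t)|\le2\Delta$ for $t\le R'$. So Proposition~\ref{decay} applies to $v$ in $B_{R'}$ with $H:=4^{n+1}F$, and
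\[
E(R)\le E_v(B_R)+2\Delta\le\big(\tfrac14+\tfrac18\big)FR^{n-sp}.
\]
This contradicts~\eqref{pick}.\qed

\subsection{Proof of Corollary~\ref{cor} \& Theorem~\ref{super}}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $t_1:=1+\theta_1$, and let $L$ be given by Proposition~\ref{propagation} with $\delta:=t_1^p|B_1|/2$. Set $r_1:=\max\{L,r_0,c_0^{1/n}\}$. If $c\le1/L$, then $r_1^n\sigma(r_1)\ge\Phi(c_0)\ge L\epsilon$.

By~\eqref{reduction}, we may suppose that $V(r)\le c_1r^n$ for some $r\ge Lr_1$ with $B_r\subset\Omega$. Then $M(r_1)\le\delta$, so
$c_0\le|B_{r_1}\cap\{u>t_1\}|\le|B_{r_1}|/2$.
If $c$ is small, Lemma~\ref{iso} gives $\cE(u,B_{r_1})\ge2c\Phi(c_0)\ge\epsilon+c\Phi(c_0)$. Now apply Theorem~\ref{main} with $r_1$ in place of $r_0$, $e_0:=c\,c_0(1+c_0^{1/n})^{-p}$ and $\epsilon_0:=c\,c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
Here constants may also depend on $s,m,\lambda_0$. If the claim fails, there is a sequence $u_j$ with $V_j(r_j)\le c_1r_j^n$ and $r_j\to\infty$, where now $s$, $\epsilon$ and $r_0$ are fixed. Define $\bar E$ and $\bar M$ as before. Then $\bar M\to0$, and~\eqref{Mbar} and~\eqref{Ebar} hold, since their proofs did not use~\eqref{alt}.

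Let $L:=\max\{L(\delta),L_0\}$ for a small structural $\delta$. If $r_0<L$ or $r_0^n\sigma(r_0)\le L\epsilon$, Lemma~\ref{upper} gives $E_j(r_0)\le C(1+\epsilon)$, which is impossible for large $C_*$. Otherwise take $R\in\cD\cap[r_0,4r_0)$, and let $R'$ maximize $\bar M$ in $\cD\cap[R,\infty)$.

If $R^{n-sp}\bar M(R')\le\epsilon$, then $\bar E(R)\le C\epsilon$ by~\eqref{Ebar}. If not, set $T^p:=2^{-s_0p/2}\bar M(R')\le\delta$. By~\eqref{Ebar}, $\bar E(4R')\le C(R')^{n-sp}T^p$. So Lemma~\ref{level} applies to $u_j$ at radius $R'$ for large $j$, and gives $T^m\le CR^{-sp}T^p$. Hence $R^{n-sp}\bar M(R)\le CR^{n-sp-\frac{sp^2}{m-p}}=CR^\kappa$.

In both cases $\bar E(R)\le C(\epsilon+r_0^\kappa)$, which is again impossible for large $C_*$.
\end{proof}

\section{Proof of Theorem~\ref{example}}\label{sec:example}

In this section constants depend on $n,p,s,m$ and $W$. Let $\langle x\rangle:=(1+|x|^2)^{1/2}$, so that $u=2\langle x\rangle^{-a}$ in the translated notation. Note that $am=(a+s)p=n-\kappa$, and in particular $ap<n$. We claim that
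\begin{equation}\label{ex1}
g_u(x)+W(u(x))\le C\langle x\rangle^{\kappa-n}.
\end{equation}
This is clear for $W(u)$, and for $|x|\le1$. For $|x|>1$, split the integral defining $g_u(x)$ into three parts. Where $|y-x|<|x|/2$, use $|\nabla u|\le C|x|^{-a-1}$. Where $|y|<|x|/2$, use $\int_{B_{|x|/2}}u^p\le C|x|^{n-ap}$. Elsewhere, use $u(y)\le C|x|^{-a}$. Each part is at most $C|x|^{-ap-sp}$, which proves~\eqref{ex1}.

It remains to show that, if $A$ is bounded and open and $v=u$ outside $A$, then
\begin{equation}\label{ex2}
\int_Ag_v\ge c\int_A\langle x\rangle^{\kappa-n}\,dx.
\end{equation}
Indeed,~\eqref{ex1} and~\eqref{ex2} give quasiminimality, and with $v=u$ they give the growth of the energy.

Let $U_0:=B_1$ and $U_i:=B_{2^i}\setminus B_{2^{i-1}}$ for $i\ge1$. Let $I$ be the largest index with $|A\cap U_I|>|U_I|/2$, and let $I:=0$ if there is none. Take $i\ge I$ and $x\in U_i$. Then $v=u$ on at least half of $U_{i+1}$ and half of $U_{i+3}$. Since
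\[
\inf_{U_{i+1}}u-\sup_{U_{i+3}}u\ge c2^{-ia},
\]
the number $v(x)$ is at distance at least $c2^{-ia}/2$ from all the values of $u$ on one of these two shells. Therefore $g_v(x)\ge c2^{-i(a+s)p}\ge c\langle x\rangle^{\kappa-n}$.

This proves~\eqref{ex2} if $I=0$. If $I\ge1$, the remaining shells are controlled by $U_I$, because $\kappa>0$:
\[
\int_{B_{2^{I-1}}}\langle x\rangle^{\kappa-n}\,dx\le C2^{I\kappa}\le C\int_{A\cap U_I}\langle x\rangle^{\kappa-n}\,dx\le C\int_Ag_v.
\]
The proof is complete. It also shows that $u$, which has a strict global maximum, is a quasiminimizer of $\cK$ alone.\qed

\section{Proof of Theorem~\ref{local}}\label{sec:local}

We follow the idea of~\cite{DFGV2} of regarding a local minimizer as a nonlocal one with a small additive error. We use the following results of Bourgain, Brezis and Mironescu~\cite{BBM} and Ponce~\cite{P}. Let $B$ be a ball and $s_k\to1$, and let $[\,\cdot\,]_{B,k}$ denote the seminorm of order $s_k$.
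\begin{itemize}
\item If $f\in W^{1,p}(B)$, then $[f]_{B,k}^p\to\frac{K_{n,p}}p\int_B|\nabla f|^p$.
\item If $\|f_k\|_{L^p(B)}+[f_k]_{B,k}$ is bounded, then a subsequence converges in $L^p(B)$ to some $f\in W^{1,p}(B)$. Along any such subsequence, $\liminf[f_k]^p_{B,k}\ge\frac{K_{n,p}}p\int_B|\nabla f|^p$.
\end{itemize}

Take $Q_0$ from Theorem~\ref{main} with $s_0=1/2$. Fix $r\ge2\max\{r_0,1\}$ with $B_r\subset\Omega$. Multiplying $u$ by a cutoff equal to $1$ in $B_{3r/4}$, we may assume that $u\in W^{1,p}(\R^n)$. For $t<t'$,
\[
\tfrac12[u]^p_{B_t}\le\cK(u,B_t)\le\tfrac12[u]^p_{B_{t'}}+C_{t,t'}(1-s).
\]
Hence $\cE^p_{s_k}(u,B_{t_k})\to\cE_1^p(u,B_t)$ whenever $s_k\to1$ and $t_k\to t>0$.

Let $\epsilon':=\epsilon+e_0/3$. We claim that, for $s$ close to $1$, the function $u$ satisfies~\eqref{qmin} with error $\epsilon'$ in all balls $B_t$ with $1\le t\le r/2$. Otherwise there are $s_k\to1$, $t_k\to t\in[1,r/2]$ and competitors $v_k$ with
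\[
\cE^p_{s_k}(u,B_{t_k})>Q\,\cE^p_{s_k}(v_k,B_{t_k})+\epsilon'.
\]
Then $[v_k]_{B_r,k}$ is bounded. A subsequence converges in $L^p(B_r)$ and a.e.\ to some $v\in W^{1,p}(B_r)$, which equals $u$ outside $B_t$. Apply the second fact and Fatou's lemma in balls slightly smaller than $B_t$. We get $\cE_1^p(u,B_t)\ge Q\cE_1^p(v,B_t)+\epsilon'$, contrary to the assumption on $u$.

For $s$ close to $1$ we also have $\cE_s^p(u,B_{r_0})\ge\epsilon'+e_0/3$. The proof of Theorem~\ref{main} uses~\eqref{qmin} only in balls $B_t$ with $t\ge1$, so it applies to $u$ in $B_{r/2}$. Its constants do not depend on $s$, and the result follows.\qed

\appendix

\section{Poincar\'e and isoperimetric inequalities}

Let $B$ be a ball of radius $R$. For $f\in L^p(B)$ and $t>0$ set
\[
\omega_f(t):=t^{-n}\iint_{\{x,y\in B,\ |x-y|<t\}}|Df|^p\,dx\,dy.
\]
Dividing the segment from $x$ to $y$ into $N$ equal parts gives $\omega_f(Nt)\le N^p\omega_f(t)$. Since $t^n\omega_f(t)$ is nondecreasing, it follows that
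\begin{equation}\label{om1}
\omega_f(\ell)\le C(\ell/t)^p\omega_f(t)\qquad\text{for }0<t\le\ell.
\end{equation}
If $f$ is a characteristic function, then $|Df|^p=|Df|$, so~\eqref{om1} holds with exponent $1$ in place of $p$. By Fubini's theorem and~\eqref{om1}, for every $\ell>0$,
\begin{equation}\label{om2}
[f]_B^p=(1-s)(n+sp)\int_0^\infty\frac{\omega_f(t)}{t^{1+sp}}\,dt\ge c\,\ell^{-sp}\omega_f(\ell).
\end{equation}
We first recall two standard inequalities.

\begin{lem}\label{poinc}
Let $f_B$ be the mean of $f$ in $B$, and let $S:=B\cap\{f\ne0\}$. Then, with $C=C(n,p)$,
\[
\int_B|f-f_B|^p\le CR^{sp}[f]_B^p,\qquad\text{and}\qquad\int_B|f|^p\le C|S|^{sp/n}[f]_B^p\quad\text{if }|S|\le|B|/2.
\]
\end{lem}

\begin{proof}
The first inequality follows from Jensen's inequality and~\eqref{om2} with $\ell=2R$. For the second, define $\ell\le2R$ by $|B_{\ell/2}|=2|S|$. For $x\in B$, the set $B\cap B_\ell(x)$ contains a ball of radius $\ell/2$, and $f$ vanishes on at least half of that ball. Hence
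\begin{equation}\label{om3}
\omega_f(\ell)\ge c\int_B|f|^p,
\end{equation}
and we use~\eqref{om2} again.
\end{proof}

The next lemma is a relative version, uniform in $s$, of the isoperimetric estimate of Savin and Valdinoci~\cite{SV2}.

\begin{lem}\label{iso}
Let $u:\R^n\to[0,2]$, $t_1\in(0,1+\theta]$ and $G:=B\cap\{u>t_1\}$. If $|G|\le|B|/2$, then $\cE(u,B)\ge c\,\Phi(|G|)$, where $c$ depends only on $n,p,W$ and $t_1$.
\end{lem}

\begin{proof}
Assume that $\rho:=|G|^{1/n}>0$. Set $t_0:=\rho\sigma(\rho)/2\le\rho/2$, so that $\Phi(|G|)=2\rho^{n-1}t_0$. By~\eqref{om3} and~\eqref{om1} for $\chi_G$, there is $c_2>0$ with $\omega_{\chi_G}(t)\ge2c_2\rho^{n-1}t$ for $t\le\rho$.

The function $f:=\min\{(2u/t_1-1)_+,1\}$ agrees with $\chi_G$ in $B\setminus Z$, where $Z:=B\cap\{t_1/2<u\le t_1\}$. Moreover, $|Z|+[f]_B^p\le C\cE(u,B)$. So we are done if $2|B_1||Z|\ge c_2\rho^{n-1}t_0$. Otherwise
\[
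\omega_f(t)\ge\omega_{\chi_G}(t)-2|B_1||Z|\ge c_2\rho^{n-1}t\qquad\text{for }t\in[t_0,\rho].
\]
Let $s_1:=(1+1/p)/2$. If $s\le s_1$, the identity in~\eqref{om2} gives
\[
[f]_B^p\ge c\rho^{n-1}\int_{t_0}^\rho\frac{dt}{(1+t)^{sp}}\ge c\rho^{n-1}\big(\rho\sigma(\rho)-t_0\big)=c\rho^{n-1}t_0.
\]
If $s>s_1$, then $t_0\le1/(s_1p-1)$, and the inequality in~\eqref{om2} with $\ell=t_0$ gives the same bound.
\end{proof}

\section{Two regularity estimates}

Here constants depend only on $n,p$ and $s_0$. The computations are of the kind used in~\cite{DKP,Co}. Let $0\le\phi(y)\le\phi(x)\le1$. For any function $w$,
\[
D\big((1-\phi^p)w\big)=(1-\phi(x)^p)Dw-w(y)D(\phi^p),\qquad0\le D(\phi^p)\le p\,\phi(x)^{p-1}D\phi.
\]
Convexity, with weights $1-\phi(x)^p$ and $\phi(x)^p$, gives
\begin{equation}\label{convex}
\big|D\big((1-\phi^p)w\big)\big|^p\le(1-\phi(x)^p)|Dw|^p+p^p|w(y)|^p|D\phi|^p.
\end{equation}

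\begin{lem}\label{levelcacc}
Let $f$ be bounded, with $\cK(f,B_1)<\infty$. Let $w:=(f-k)_+$ and $T:=(1-s)\int_{\R^n}w^p(1+|y|)^{-n-sp}\,dy$. If $\phi$ is the cutoff between $B_t$ and $B_{t+d}$, and $t+2d\le r\le1$, then
\[
\cK(f-\phi^pw,B_1)+\frac12[w]_{B_t}^p\le\cK(f,B_1)+Cd^{-n-p}\Big(\int_{B_r}w^p+T\,|B_r\cap\{w>0\}|\Big).
\]
\end{lem}

\begin{proof}
Let $f':=f-\phi^pw$. By symmetry, it suffices to consider pairs with $\phi(x)\ge\phi(y)$. For them we claim that
\[
|Df'|^p+|Dw|^p\chi_{B_t\times B_t}\le|Df|^p+p^p\,w(y)^p|D\phi|^p\chi_{\{w>0\}}(x).
\]
If $w(x)$ and $w(y)$ are both positive, this follows from~\eqref{convex}. If one of them vanishes, then $|Df'|\le|Df|$, and in $B_t\times B_t$ we have $|Df'|+|Dw|=|Df|$. This proves the claim.

Now integrate with respect to $\mu$. The last term vanishes unless $x\in B_{t+d}$. For $y\in B_r$ we use $g_\phi\le Cd^{-p}$, and for $y\notin B_r$ we use $|x-y|\ge cd(1+|y|)$.
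\end{proof}

We need the following case of a theorem of Cozzi~\cite[Theorem~2.4]{Co}. If $sp\le n$ and $h$ is a bounded minimizer of $\cK(\cdot,B_1)$, then
\begin{equation}\label{cozzi}
[h]_{C^\alpha(B_{1/8})}\le C\|h\|_{L^\infty(B_{1/4})}+C\Big((1-s)\int_{\R^n\setminus B_{1/4}}\frac{|h(y)|^{p-1}}{|y|^{n+sp}}\,dy\Big)^{\frac1{p-1}},
\end{equation}
where $\alpha\in(0,1)$ and $C$ depend only on $n,p,s_0$. We may assume that $\alpha\le s_0/2$.

\begin{lem}\label{harm}
Let $sp\le n$, and let $h$ be a bounded minimizer of $\cK(\cdot,B_r)$. Then
\[
\int_{B_{\tau r}}g_h\le C\tau^{n-sp+\alpha}\int_{B_r}g_h\qquad\text{for all }\tau\in(0,1).
\]
\end{lem}

\begin{proof}
We may assume that $r=1$, $\int_{B_1}g_h=1$, $\int_{B_1}h=0$ and $\tau\le1/32$. By Lemma~\ref{poinc}, and by averaging $|h(y)|^p\le2^p|Dh(x,y)|^p+2^p|h(x)|^p$ over $x\in B_1$,
\begin{equation}\label{hnorm}
\int_{B_1}|h|^p+(1-s)\int_{\R^n}\frac{|h(y)|^p}{(1+|y|)^{n+sp}}\,dy\le C.
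\end{equation}

We first bound $h$ in $B_{1/2}$ by De Giorgi's iteration. For a large $N$, let
\[
w_i:=\big(h-N(2-2^{-i})\big)_+,\qquad r_i:=\tfrac12+2^{-i-1},\qquad y_i:=N^{-p}\int_{B_{r_i}}w_i^p.
\]
Then $|B_1\cap\{w_0>0\}|\le CN^{-p}\le|B_{1/2}|/2$ and $|B_{r_i}\cap\{w_{i+1}>0\}|\le2^{(i+1)p}y_i$. Minimality and Lemma~\ref{levelcacc} give $[w_{i+1}]^p_{B_{r_{i+1}}}\le C^{i+1}N^py_i$. By Lemma~\ref{poinc}, $y_{i+1}\le C^{i+1}y_i^{1+s_0p/n}$. Since $y_0\le CN^{-p}$, we get $y_i\to0$ for a suitable $N=N(n,p,s_0)$. The same argument applies to $-h$, so $|h|\le2N$ in $B_{1/2}$.

By~\eqref{cozzi} and~\eqref{hnorm}, the function $w:=h-h(0)$ satisfies $|w(y)|\le C|y|^\alpha$ in $B_{1/8}$. Let $\phi$ be the cutoff between $B_\tau$ and $B_{2\tau}$, and compare $h$ with $h-\phi^pw$. Using~\eqref{convex}, then~\eqref{cut} and~\eqref{hnorm}, we obtain
\[
\int_{B_\tau}g_h\le C\int_{\R^n}|w|^pg_\phi\le C\tau^{n-sp+\alpha p}+C\tau^n\int_{B_{1/8}\setminus B_{4\tau}}|y|^{\alpha p-n-sp}\,dy+C\tau^n\le C\tau^{n-sp+\alpha}.\qedhere
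\]
\end{proof}

\end{document}
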